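\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\pp{\boldsymbol{\phi}}
\newcommand\uu{\boldsymbol{u}}
\newcommand\HH{\boldsymbol{H}}
\newcommand\EE{\boldsymbol{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\dist{dist}

\title[A short proof of asymptotic stability of kinks]
{A short proof of asymptotic stability of kinks with a repulsive transformed potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

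\begin{document}

\begin{abstract}
Kowalczyk, Martel, Mu\~noz and Van Den Bosch proved that a kink of
\[
\partial_t^2\phi-\partial_x^2\phi+W'(\phi)=0,\quad (t,x)\in\R\times\R,
\]
is asymptotically stable in the energy space if an explicit transform of $W$ is repulsive.
We give a short, self-contained proof of this theorem, for all speeds, for $W$ of class $C^3$ and without symmetry.
Instead of applying a Darboux transformation to the perturbation, we apply an inverse Darboux transformation to its time derivative.
A single bilinear identity then turns the virial identity of the perturbation into one with a repulsive potential.
No regularization, cut-off or second spatial scale is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Consider the scalar field equation
\begin{equation}\label{eq:W}
\partial_t^2\phi-\partial_x^2\phi+W'(\phi)=0,\quad (t,x)\in\R\times\R,
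\end{equation}
with a potential that has two consecutive nondegenerate wells $\zeta_-<\zeta_+$:
\begin{equation}\label{on:W}
\begin{cases}
W\in C^3(\R),\quad W\geq0\text{ on }\R,\quad W>0\text{ on }(\zeta_-,\zeta_+),\\
W(\zeta_\pm)=W'(\zeta_\pm)=0,\quad W''(\zeta_\pm)>0.
\end{cases}
\end{equation}
The \emph{kink} $H$ is the solution of $H'=\sqrt{2W(H)}$ that increases from $\zeta_-$ to $\zeta_+$.
It is unique up to translation and satisfies $H''=W'(H)$.
For $c\in(-1,1)$ and $y\in\R$, let
\[
\gamma=(1-c^2)^{-1/2},\qquad
\HH_{c,y}(x)=\big(H(\gamma(x-y)),\,-c\gamma H'(\gamma(x-y))\big),
\]
and $\HH_c=\HH_{c,0}$. In terms of the pair $\pp=(\phi,\partial_t\phi)=(\phi_1,\phi_2)$, the moving kinks are the solutions $\pp(t)=\HH_{c,y+ct}$.
We work in the energy space $\EE=\HH_0+H^1\times L^2$, on which the energy and momentum are
\[
\cE=\frac12\int\big[\phi_2^2+(\partial_x\phi_1)^2+2W(\phi_1)\big]\ud x,
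\qquad \cP=\int\phi_2\,\partial_x\phi_1\ud x.
\]

\subsection{Main results}
Orbital stability is classical \cite{HPW}. We need the following version, which is proved in Section~\ref{S:3}.

\begin{theorem}[Orbital stability]\label{th:1}
Assume \eqref{on:W} and let $c_0\in(-1,1)$. There exist $\delta_*,C>0$ with the following property.
If $\pp^{in}\in\EE$ and
\begin{equation}\label{def:delta}
\delta:=\|\pp^{in}-\HH_{c_0}\|_{H^1\times L^2}\leq\delta_*,
\end{equation}
then \eqref{eq:W} has a unique solution $\pp\in C(\R,\EE)$ with $\pp(0)=\pp^{in}$, and
\[
\sup_{t\in\R}\,\inf_{y\in\R}\|\pp(t)-\HH_{c_0,y}\|_{H^1\times L^2}\leq C\delta.
\]
\end{theorem}

The subject of this article is the main theorem of Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite[Theorem~2]{KMMV}.
Its hypothesis concerns the \emph{transformed potential}
\[
V=-W(\log W)''=\frac{(W')^2}{W}-W''\quad\text{on }(\zeta_-,\zeta_+).
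\]

\begin{theorem}[Asymptotic stability]\label{th:2}
Assume \eqref{on:W}, and that for some $\zeta_0\in[\zeta_-,\zeta_+]$,
\begin{equation}\label{on:V}
V'\not\equiv0\quad\text{and}\quad(\phi-\zeta_0)V'(\phi)\leq0\quad\text{for all }\phi\in(\zeta_-,\zeta_+).
\end{equation}
For every $c_0\in(-1,1)$ there is $\delta_0\in(0,\delta_*]$ with the following property.
If $\delta\leq\delta_0$ in Theorem~\ref{th:1}, then there exist $c_\pm\in(-1,1)$ and $y\in C^1(\R)$ such that $\dot y(t)\to c_\pm$ as $t\to\pm\infty$ and, for every $R>0$,
\begin{equation}\label{eq:conv}
\lim_{t\to\pm\infty}\|\pp(t,\cdot+y(t))-\HH_{c_\pm}\|_{(H^1\times L^2)(|x|<R)}=0.
\end{equation}
Moreover, there is $c\in C^1(\R)$ such that $|c-c_0|\leq C\delta$, $c(t)\to c_\pm$ as $t\to\pm\infty$, and
\begin{equation}\label{eq:integrated}
\int_\R\Big(|\dot c|+|\dot y-c|+\|\pp(t,\cdot+y(t))-\HH_{c(t)}\|^2_{(H^1\times L^2)(|x|<R)}\Big)\ud t\leq C_R\,\delta^2.
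\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{KMMV} uses speed-dependent norms, which for each speed are equivalent to those above.
As in \cite{KMMV}, the threshold $\delta_0$ may depend on $c_0$.
That article also proves a version of Theorem~\ref{th:1} that is uniform in $c_0$, which we neither use nor reprove.
\end{remark}

For example, the $\phi^6$ potential $W=\phi^2(\phi^2-1)^2$ has $V=2+6\phi^4$ on $(0,1)$, so \eqref{on:V} holds with $\zeta_0=1$.
Many other models are treated in \cite[Section~5]{KMMV}.

The contribution of the present article is the proof.
The linearized operator at the kink factorizes as $U^\star U$, where $U=\partial_x-H''/H'$, and \eqref{on:V} says that $UU^\star=-\partial_x^2+V(H)$ has a repulsive potential.
In \cite{KMMV}, a virial estimate for the perturbation $z$ is combined with a second one for $Uz$.
Since $Uz$ has lost a derivative, it must be regularized.
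Its virial functional is then cut off, and the resulting errors are controlled at a second, much larger scale.

We use instead the solution $f$ of $U^\star f=\partial_tz$, written here for zero speed.
It lies in $H^1$, like $z$.
The identity obtained by differentiating the product $zf$ in time shows that the virial identity for $z$ is \emph{also} a virial identity for $f$, with potential $V(H)$.
Thus there is one virial computation, with one weight, which depends only on $W$.
The smoothing operator and its commutators, the cut-off, the second scale and the second order equation of the transformed function all disappear.
A further simplification comes from differentiating along the axes of the rest frame of the kink.
The identities then have the same form for every speed, and all modulation errors obey a single $L^2$ bound.

\subsection{Earlier work}
The virial approach to kinks originates in \cite{KMM1}, on odd perturbations of the $\phi^4$ kink.
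It was combined with factorization in \cite{KMM2}, following related ideas for other equations \cite{CGNT,Ma,RR}, and extended to moving kinks in \cite{KMMV}.
Moving kinks had been treated before by dispersive methods in \cite{KK}, for weighted data and under a flatness assumption at the wells.

Later developments of the method include \cite{CMS,KM,LL}, on internal modes.
The recent articles \cite{CLY}, on moving kinks with an internal mode, and \cite{AM}, on kinks of generalized KdV equations, retain both the regularization and the two scales.
Another route replaces the second virial estimate by Kato smoothing, which requires resolvent bounds; see \cite{CM} and its references.
Internal modes are excluded by \eqref{on:V}, and we claim nothing about them.

Several ingredients below are borrowed, although all are proved here.
The factorization, the orthogonality conditions, the form of the weight and the use of a directional derivative come from \cite{KMMV}.
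The weighted Poincar\'e argument in Proposition~\ref{pr:1} and the treatment of cubic terms in Proposition~\ref{pr:2} are variants of arguments in \cite{KMM2,KMMV}.
The linear first order system that links $z$ and $f$ is not new either.
For the sine-Gordon equation it is the linearized B\"acklund transformation; see \cite{AMP}, where an analogue for the $\phi^4$ model is also discussed.
What appears to be new is its use, through \eqref{id:exchange}, to dispense with the second virial argument.

\section{Modulation near the kinks}\label{S:2}

Fix $c_0\in(-1,1)$. All speeds below satisfy $|c-c_0|\leq\frac12(1-|c_0|)$.
The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $W$, $H$ and $c_0$, unless stated otherwise.
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and scalar product of $L^2(\R)$.

\subsection{The kink and the first order operators}
Let $\omega_\pm=\sqrt{W''(\zeta_\pm)}$, $\omega=\min(\omega_-,\omega_+)$, and
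\[
Y=H',\qquad m=Y'/Y,\qquad P=V(H),\qquad K(x)=e^{-\omega|x|}.
\]

\begin{lemma}\label{le:kink}
We have $Y(x)\asymp e^{-\omega_\pm|x|}$ for $\pm x\geq0$. The function $m$ is bounded and of class $C^2$, and
\begin{equation}\label{on:m}
m^2+m'=W''(H),\qquad m^2-m'=P,\qquad |m'|+|m''|\lesssim Y.
\end{equation}
\end{lemma}

\begin{proof}
The two identities follow from $Y''=W''(H)Y$ and $2m^2=W'(H)^2/W(H)$.
Let $h=|H-\zeta_\pm|$. As $x\to\pm\infty$, Taylor's formula gives
\[
\mp h'=Y=\omega_\pm h+O(h^2),\qquad m=\mp\omega_\pm+O(h),\qquad W''(H)=\omega_\pm^2+O(h).
\]
Separating variables in the first relation, we get $\omega_\pm|x|=-\log h+O(1)$, so $Y\asymp h\asymp e^{-\omega_\pm|x|}$.
It follows that $m'=W''(H)-m^2$ and $m''=W'''(H)Y-2mm'$ are $O(Y)$.
\end{proof}

Set $U=\partial_x-m$ and $U^\star=-\partial_x-m$. Then
\[
Uh=Y(h/Y)',\qquad U^\star h=-(Yh)'/Y,\qquad UY=0,\qquad U(xY)=Y.
\]

\begin{lemma}\label{le:inverse}
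\leavevmode
\begin{enumerate}
\item Let $h\in L^2$. If $U^\star f=h$ and $Yf\to0$ at $\pm\infty$, then $|f|\lesssim K*|h|$ and $\|f\|_{H^1}\lesssim\|h\|$.
Such a function $f$ exists if $\ip hY=0$.
\item Let $\lambda$ be a bounded positive $C^1$ function with $|\lambda'|\leq\frac\omega2\lambda$. For all $z\in H^1$,
\[
\|\lambda z\|\leq C_\lambda\big(\|\lambda Uz\|+|\ip zY|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:kink}, $Y(x_2)/Y(x_1)\lesssim K(x_2-x_1)$ whenever $x_1$ lies between $0$ and $x_2$.

(1) The conditions on $f$ amount to
\begin{equation}\label{eq:inverse}
Y(x)f(x)=\int_x^{\infty}Yh=-\int_{-\infty}^xYh,
\end{equation}
and the two integrals agree when $\ip hY=0$.
Use the first for $x\geq0$ and the second for $x\leq0$ to get $|f|\lesssim K*|h|$.
The $H^1$ bound follows from Young's inequality and $f'=-mf-h$.

(2) Write $z=\alpha Y+\tilde z$, where $\alpha\in\R$ and $\tilde z=Y\int_0^xY^{-1}Uz$. Then $|\tilde z|\lesssim K*|Uz|$.
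Since $\lambda(x)\leq e^{\omega|x-x'|/2}\lambda(x')$, we have $\lambda|\tilde z|\lesssim K^{1/2}*|\lambda Uz|$, and so $\|\lambda\tilde z\|\lesssim\|\lambda Uz\|$.
Finally, $|\alpha|\,\|Y\|^2\leq|\ip zY|+\|Y/\lambda\|\,\|\lambda\tilde z\|$.
\end{proof}

\subsection{Variables adapted to a moving kink}
Given $(c,y)$, let
\[
\xi=\gamma(x-y),\qquad\partial_\xi=\gamma^{-1}\partial_x.
\]
From now on $H$, $Y$, $m$, $P$ and all weights are evaluated at $\xi$.
The operators $U$ and $U^\star$, convolutions, $\|\cdot\|$ and $\ip\cdot\cdot$ also refer to the variable $\xi$.
To $\pp\in\EE$ we associate
\begin{equation}\label{def:zpg}
z=\phi_1-H,\qquad p=\gamma(\phi_2+c\,\partial_x\phi_1),\qquad g=\gamma(\partial_x\phi_1+c\,\phi_2)-Y-mz.
\end{equation}
If $\uu=\pp-\HH_{c,y}$, then $z=u_1$, $p=\gamma(u_2+c\,\partial_xu_1)$ and $g=\gamma(\partial_xu_1+c\,u_2)-mu_1$. Hence
\begin{equation}\label{eq:equiv}
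Uz=g-cp,\qquad |z|+|p|+|g|\asymp|u_1|+|\partial_xu_1|+|u_2|.
\end{equation}
The nonlinear terms are
\[
F(\xi,z)=W(H+z)-W(H)-W'(H)z-\tfrac12W''(H)z^2,\qquad N=-\partial_zF.
\]
For $|z|\leq1$ they satisfy $|F|\lesssim|z|^3$ and $|N|\lesssim z^2$.

Now let $\pp$ be a solution of \eqref{eq:W}, and let $c(t)$, $y(t)$ be $C^1$ functions such that $\|\uu\|_{H^1\times L^2}\leq1$.
We keep the coordinates $(t,x)$ and introduce the vector fields
\[
T=\gamma(\partial_t+c\,\partial_x),\qquad D=\gamma(\partial_x+c\,\partial_t)=\partial_\xi+cT.
\]
Thus $T\phi=p$ and $D\phi=Y+mz+g$. Set
\[
\mu=|\dot c|+|\dot y-c|.
\]
The symbol $\cO$ stands for any function of $(t,x)$ such that $\|\cO(t)\|\lesssim\mu(t)$.
Since $T\xi=\dot\gamma\xi-\gamma^2(\dot y-c)$ and $D\xi=1+cT\xi$, every $C^1$ function $w=w(\xi)$ satisfies
\begin{equation}\label{eq:Tw}
|Tw|+|Dw-w'|\lesssim\mu\,(1+|\xi|)\,|w'|.
\end{equation}

\begin{lemma}\label{le:system}
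In the sense of distributions,
\begin{equation}\label{eq:system}
\begin{aligned}
Tz&=p+\cO,&\qquad Tp&=Dg+mg+N+\cO,\\
Dz&=g+mz+\cO,&\qquad Tg&=Dp-mp+\cO.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{eq:pcg}
T(p-cg)=-U^\star g+N+\cO.
\end{equation}
\end{lemma}

\begin{proof}
The left column follows from \eqref{eq:Tw} with $w=H$.
Applying \eqref{eq:Tw} to $Y$ and $m$ and using \eqref{on:m}, we then find
\[
TD\phi=Tg+mp+\cO,\qquad DD\phi=W'(H)+W''(H)z+Dg+mg+\cO.
\]
A derivative that falls on a coefficient of $T$ or $D$ produces a factor $\dot c$, and $\partial_t\phi$, $\partial_x\phi$ are bounded in $L^2$. Therefore
\[
TD\phi-DT\phi=\cO,\qquad TT\phi-DD\phi=-W'(H+z)+\cO.
\]
This gives the right column. Last, $T(p-cg)=(D-cT)g+mg+N+\cO$, which is \eqref{eq:pcg}.
\end{proof}

\subsection{Choice of the parameters}
Let $\dist(\pp)=\inf_y\|\pp-\HH_{c_0,y}\|_{H^1\times L^2}$.

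\begin{lemma}\label{le:mod}
There exist $\delta_1>0$ and a $C^1$ map $\pp\mapsto(c,y)$ on $\{\pp\in\EE:\dist(\pp)<\delta_1\}$ such that
$|c-c_0|+\|\uu\|_{H^1\times L^2}\lesssim\dist(\pp)$ and
\begin{equation}\label{eq:ortho}
G_1:=\ip{p-cg}{Y}=0,\qquad G_2:=\ip zY+c\ip{p-cg}{\xi Y}=0.
\end{equation}
Along a solution of \eqref{eq:W} that stays in this set, $c$ and $y$ are $C^1$ functions of $t$, and
\begin{equation}\label{eq:mu}
\mu\lesssim\int(1+|\xi|)\,Yz^2\ud\xi.
\end{equation}
\end{lemma}

\begin{proof}
After an integration by parts, each $G_j(c,y,\pp)$ is the pairing of $\pp-\HH_{c,y}$ with an element of $L^2\times H^1$ that is a $C^1$ function of $(c,y)$.
At $\pp=\HH_{c,y}$ we have $z=p=g=0$, and differentiation of \eqref{def:zpg} at fixed $x$ and $\pp$ gives
\[
\partial_yz=\gamma Y,\qquad\partial_cp=\gamma^2Y,\qquad\partial_yp=\partial_yg=\partial_cg=0.
\]
Hence $\partial_cG_1=\gamma^2\|Y\|^2$, $\partial_yG_1=0$ and $\partial_yG_2=\gamma\|Y\|^2$, so the Jacobian of $G=(G_1,G_2)$ in $(c,y)$ is invertible.
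The implicit function theorem defines $(c,y)$ near each $\HH_{c_0,y_1}$.
By translation invariance, the size of the neighborhood and all bounds, including that on the inverse Jacobian, are independent of $y_1$.
These local maps agree on overlaps by local uniqueness, because two translates of the kink are close only if their centers are.

For a solution, $\pp-\HH_0$ is $C^1$ in time with values in $L^2\times H^{-1}$.
So $G(c,y,\pp(t))$ is $C^1$ in $(c,y,t)$, the parameters are $C^1$ in $t$, and
\[
\dot c\,\partial_cG+(\dot y-c)\,\partial_yG=-(\partial_t+c\,\partial_y)G.
\]
The derivative on the right is the one obtained when the parameters move with $\dot c=0$ and $\dot y=c$.
For such a motion, Lemma~\ref{le:system} holds with $\cO=0$, and $T$ is $\gamma\partial_t$ at fixed $\xi$.
Using $UY=0$ and $U(\xi Y)=Y$, we get
\begin{align*}
\gamma(\partial_t+c\,\partial_y)G_1&=\ip{N-U^\star g}{Y}=\ip NY,\\
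\gamma(\partial_t+c\,\partial_y)G_2&=\ip pY+c\ip{N-U^\star g}{\xi Y}=G_1+c\ip N{\xi Y}.
\end{align*}
Since $G_1=0$ and $|N|\lesssim z^2$, this proves \eqref{eq:mu}.
\end{proof}

\section{Orbital stability}\label{S:3}

\subsection{The Cauchy problem}\label{s:cauchy}
The map $v\mapsto W'(H+v)-W'(H)$ is Lipschitz from bounded subsets of $H^1$ to $L^2$.
The contraction principle therefore gives a unique maximal solution in $\EE$, which depends continuously on the data.
By Gronwall's lemma, it cannot blow up while $\phi$ stays bounded in $L^\infty$.

Call a solution \emph{regular} if $\pp^{in}-\HH_{c_0}$ is smooth and compactly supported.
By d'Alembert's formula, $\phi$ is then of class $C^2$, and $\pp(t)=\HH_{c_0,c_0t}$ for $|x|\geq R_0+|t|$, for some $R_0$.
Regular solutions conserve $\cE$ and $\cP$ by direct computation. Their data are dense in $\EE$, so all solutions conserve $\cE$ and $\cP$.

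\subsection{Proof of Theorem~\ref{th:1}}
Use the variables \eqref{def:zpg} with $c=c_0$ and any $y$. By $Y'=W'(H)$, \eqref{on:m} and integration by parts,
\begin{align*}
2\gamma(\cE+c_0\cP)-2\|Y\|^2
&=\int\big[\gamma^{-2}p^2+(Y+\partial_\xi z)^2+2W(H+z)-2Y^2\big]\ud\xi\\
&=\gamma^{-2}\|p\|^2+\|Uz\|^2+2\int F\ud\xi.
\end{align*}
The left side is conserved, and taking $t=0$, $y=0$ shows that it is $O(\delta^2)$.

Suppose that $\dist(\pp(t))$ is smaller than a suitable constant independent of $\delta$.
Since $\partial_y\ip zY=\gamma\|Y\|^2$ at a kink, the implicit function theorem provides $y$ such that $\ip zY=0$ and $\|\uu\|_{H^1\times L^2}\lesssim\dist(\pp(t))$.
Then \eqref{eq:equiv} and Lemma~\ref{le:inverse}(2) with $\lambda=1$ give
\[
\|\uu\|_{H^1\times L^2}^2\lesssim\|p\|^2+\|Uz\|^2\lesssim\delta^2+\|\uu\|_{H^1\times L^2}^3,
\]
and so $\dist(\pp(t))\lesssim\delta$.
For small $\delta$, continuity shows that this bound holds on the whole interval of existence.
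In particular $\phi$ is bounded, and the solution is global.\qed

\section{Asymptotic stability}\label{S:4}

Assume \eqref{on:V}. Let $\pp$ be as in Theorem~\ref{th:1} with $\delta$ small, and let $c(t)$, $y(t)$ be given by Lemma~\ref{le:mod}.
Until the density argument in \S\ref{s:end}, the solution is assumed to be regular.
Then $z$, $p$, $g$ are of class $C^1$ and decay exponentially in $x$ together with their first derivatives, locally uniformly in $t$.

\subsection{Heuristic}
This paragraph is only a guide to the proof.
For the linearized equation at $c=0$, we have $p=\partial_tz$, $g=Uz$ and $\partial_tp=-U^\star g$.
If $U^\star f=p$, then
\[
\partial_tz=U^\star f,\qquad\partial_tf=-Uz.
\]
This system is invariant under $(z,f,m)\mapsto(f,z,-m)$, which sends $(p,g)$ to $(-g,-p)$ and exchanges $W''(H)$ with $P$.
Modulo derivatives, the virial identity for $z$ can be written using only $p^2$, $g^2$ and $zg$.
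Since $\partial_t(zf)=fp-zg$, one may replace $zg$ by its image $fp$ under the symmetry.
The result is the virial identity for $f$, in which the potential is repulsive.

\subsection{The transformed function}
Since $G_1=0$, Lemma~\ref{le:inverse}(1) defines $f(t)\in H^1$ by
\begin{equation}\label{def:f}
U^\star f=p-cg.
\end{equation}
Since $U(\xi Y)=Y$, the condition $G_2=0$ becomes
\begin{equation}\label{eq:ortho2}
\ip{z+cf}{Y}=0.
\end{equation}
By Theorem~\ref{th:1} and Lemmas~\ref{le:inverse} and~\ref{le:mod}, for all $t\in\R$,
\begin{equation}\label{eq:small}
\|z\|_{H^1}+\|f\|_{H^1}+\|p\|+\|g\|\lesssim\delta,\qquad\text{and so}\qquad|z|+|f|\lesssim\delta.
\end{equation}

\begin{lemma}\label{le:f}
There is a function $n$ with $|n|\lesssim K*z^2+|\cO|$ such that
\begin{equation}\label{eq:f}
Tf=-g+n,\qquad Df=-p-mf+cn.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation of the two integrals in \eqref{eq:inverse} shows that $f$ is $C^1$ and that $Y\,Tf\to0$ as $x\to\pm\infty$.
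Set $n=Tf+g$. The formula for $Df$ follows from \eqref{def:f} and $D=\partial_\xi+cT$.
Next, by \eqref{eq:Tw} and \eqref{eq:small},
\[
T(U^\star f)-U^\star(Tf)=\dot\gamma\,\partial_\xi f-(Tm)f=\cO.
\]
Together with \eqref{eq:pcg}, this gives $U^\star n=N+\cO$.
We conclude by Lemma~\ref{le:inverse}(1), since $K*|\cO|$ is again of type $\cO$.
\end{proof}

\subsection{Choice of the weight and repulsivity}
Let $x_0=H^{-1}(\zeta_0)\in[-\infty,+\infty]$.
By \eqref{on:V}, the continuous function $P'=YV'(H)$ is nonnegative to the left of $x_0$, nonpositive to its right, and not identically zero.
Choose a compact interval $J$ of positive length, not containing $x_0$, on which $P'$ does not vanish.
Let $\eta$ be a smooth function equal to $-1$ to the left of $J$ and to $1$ to its right, with $\eta'>0$ in the interior of $J$.
Let $\bar x$ be the zero of $\eta$. For $0<\kappa\leq\omega/8$, define
\[
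\rho(x)=\exp\Big(-\kappa\int_{\bar x}^x\eta\Big),\qquad\psi(x)=\int_{x_0}^x\rho^2.
\]
Then $0<\rho\leq1$, $\rho$ decays exponentially, $\psi$ is bounded, and $\psi P'\leq0$ on $\R$.
On $J$, the function $-\psi P'$ is positive and increases as $\kappa$ decreases.
Since $\eta'$ vanishes outside $J$, we can fix $\kappa$, once and for all, so small that
\begin{equation}\label{eq:repulsive}
-\psi P'\geq2\kappa\eta'\quad\text{on }\R.
\end{equation}
This is the only use of \eqref{on:V}. We also record that
\begin{equation}\label{on:rho}
\rho'=-\kappa\eta\rho,\qquad\eta'+\kappa\eta^2\gtrsim1,\qquad(1+|x|)Y\lesssim\rho^4,\qquad K*\rho^2\lesssim\rho^2.
\end{equation}
A $C^1$ weight $w$ is called \emph{localized} if $|w|+|w'|\lesssim\rho^2$. Only finitely many such weights will be used.

\subsection{Negligible terms}
Let $F_\xi$ be the partial derivative of $F(\xi,z)$ at fixed $z$:
\[
F_\xi=Y\big[W'(H+z)-W'(H)-W''(H)z-\tfrac12W'''(H)z^2\big].
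\]
Since $W'''$ is continuous and $|z|\lesssim\delta$, we have $|F_\xi|\leq\varepsilon Yz^2$, where $\varepsilon=\varepsilon(\delta)\to0$ as $\delta\to0$.
We may assume that $\varepsilon\geq\delta$.

Fix $t_1>0$, write $\iint a=\int_{-t_1}^{t_1}\int_\R a\ud x\ud t$, and consider the finite quantities
\[
\cA=\iint\rho^4z^2,\qquad\cB=\iint\rho^2\big(|z|^3+|f|^3\big),\qquad\cR=\delta^2+\varepsilon\cA+\cB.
\]
No constant below depends on $t_1$, $\delta$ or the solution.
We shall prove that $\cA\lesssim\cR$ and $\cB\lesssim\delta^{1/2}\cR$.

We call $a$ \emph{negligible} if $|\iint a|\lesssim\cR$, and we write $a\cong b$ if $a-b$ is negligible.
By \eqref{eq:mu} and \eqref{on:rho},
\begin{equation}\label{eq:intmu}
\int_{-t_1}^{t_1}\mu\ud t\lesssim\cA.
\end{equation}
The following three rules account for all the terms that we discard.

\smallskip\noindent
\emph{(i) Derivatives.} For a $C^1$ function $a$ that decays exponentially in $x$, we have
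\begin{equation}\label{eq:div}
Ta=\partial_t(\gamma a)+\partial_x(c\gamma a)-\dot\gamma a,\qquad
Da=\partial_t(c\gamma a)+\partial_x(\gamma a)-\gamma^3\dot c\,a.
\end{equation}
By \eqref{eq:intmu}, $|\iint Ta|+|\iint Da|\lesssim(1+\cA)\sup_t\|a\|_{L^1}$.
So $Ta$ and $Da$ are negligible if $\sup_t\|a\|_{L^1}\lesssim\delta^2$.

\smallskip\noindent
\emph{(ii) Modulation terms.} By \eqref{eq:intmu}, a term whose $L^1$ norm in $x$ is $O(\delta\mu)$ is negligible.
This covers the product of $\cO$ by $z$, $f$, $p$ or $g$ and a bounded function.
By \eqref{eq:Tw}, it also covers the product of $Tw$ or $Dw-w'$ by a quadratic term, whenever $|w'|\lesssim\rho^2$.

\smallskip\noindent
\emph{(iii) Nonlinear terms.} Terms that are $O(\rho^2|z|^3)$ or $O(|F_\xi|)$ are negligible by the definition of $\cR$. Moreover,
\begin{equation}\label{eq:n}
\iint\rho^2\big(|z|+|f|\big)|n|\lesssim\cB+\delta\cA\leq\cR.
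\end{equation}
To see this, put $h=|z|+|f|$ and integrate $h(\xi)z^2(\xi')\leq h^3(\xi)+h^3(\xi')$ against $\rho^2(\xi)K(\xi-\xi')$.
By \eqref{on:rho}, this gives $\int\rho^2h\,(K*z^2)\lesssim\int\rho^2h^3$.
Now \eqref{eq:n} follows from Lemma~\ref{le:f} and \eqref{eq:intmu}.

\subsection{Virial computation}

\begin{lemma}\label{le:id}
For every localized weight $w$,
\begin{gather}
2wz(g+mz)+w'z^2\cong0,\qquad 2wf(-p-mf)+w'f^2\cong0,\label{id:parts}\\
wzg\cong wfp,\label{id:exchange}\\
w(p^2-g^2)\cong w'zg.\label{id:equi}
\end{gather}
Moreover,
\begin{equation}\label{id:virial}
\psi'(p^2+g^2)+2(\psi m)'zg\cong0.
\end{equation}
\end{lemma}

\begin{proof}
We expand derivatives that are negligible by (i), using \eqref{eq:system} and \eqref{eq:f}, and we discard terms by (ii) and (iii).
The derivatives $D(wz^2)$ and $D(wf^2)$ give \eqref{id:parts}, and $T(wzf)$ gives \eqref{id:exchange}.
Next, for any bounded $w$ with $|w'|\lesssim\rho^2$,
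\begin{equation}\label{eq:A}
0\cong T(wzp)-D(wzg)\cong w(p^2-g^2+zN)-w'zg.
\end{equation}
If $w$ is localized, then $wzN\cong0$, which proves \eqref{id:equi}. In the same way,
\begin{equation}\label{eq:B}
0\cong T(\psi pg)-\tfrac12D\big(\psi(p^2+g^2)\big)
\cong\psi m(g^2-p^2)+\psi gN-\tfrac12\psi'(p^2+g^2).
\end{equation}
Adding \eqref{eq:A} with $w=\psi m$ to \eqref{eq:B}, we obtain
\[
\tfrac12\psi'(p^2+g^2)+(\psi m)'zg\cong\psi(g+mz)N.
\]
Finally, since $N=-\partial_zF$,
\[
0\cong D(\psi F)\cong\psi'F+\psi F_\xi-\psi(g+mz)N\cong-\psi(g+mz)N.
\]
This proves \eqref{id:virial}.
\end{proof}

From now on $z$ and $f$ are treated together. Let
\begin{equation}\label{def:abs}
(a,b,s)=(z,g,m)\qquad\text{or}\qquad(a,b,s)=(f,-p,-m).
\end{equation}
In both cases $b+sa$ is the main part of $Da$, and the main part of $D(\rho a)$ is
\begin{equation}\label{def:k}
k_a=\rho(b+sa)+\rho'a=\rho(b+sa)-\kappa\eta\rho a.
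\end{equation}

\begin{lemma}\label{le:virial}
We have
\begin{align}
2k_z^2&\cong\big[\kappa\eta'\rho^2+\psi\,(W''(H))'\big]z^2,\label{vir:z}\\
2k_f^2&\cong\big[\kappa\eta'\rho^2+\psi P'\big]f^2.\label{vir:f}
\end{align}
\end{lemma}

\begin{proof}
Take \eqref{id:equi} with $w=\psi'$. Subtracting it from \eqref{id:virial} and adding it to \eqref{id:virial}, we get
\[
2\psi'g^2+\big(2(\psi m)'+\psi''\big)zg\cong0,\qquad
2\psi'p^2+\big(2(\psi m)'-\psi''\big)zg\cong0.
\]
In the second relation, the coefficient of $zg$ is localized by \eqref{on:m}, so \eqref{id:exchange} lets us replace $zg$ by $fp$.
Thus, in both cases of \eqref{def:abs},
\begin{equation}\label{eq:both}
2\psi'b^2+\big(2(\psi s)'+\psi''\big)ab\cong0.
\end{equation}
It remains to complete the square. Consider the localized weight $w=\frac12\psi''+\psi's-\psi s'$.
The left side of \eqref{eq:both} is pointwise equal to
\begin{equation}\label{eq:square}
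2k_a^2-\big[\kappa\eta'\rho^2+\psi(s^2+s')'\big]a^2-\big[2wa(b+sa)+w'a^2\big].
\end{equation}
Indeed, the coefficients of $b^2$ agree because $\psi'=\rho^2$. Those of $ab$ and $a^2$ agree because
\begin{align*}
4\rho(\rho s+\rho')-2w&=2(\psi s)'+\psi'',\\
2(\rho s+\rho')^2-2ws-w'&=(\rho')^2-\rho\rho''+\psi(s^2+s')',
\end{align*}
and $(\rho')^2-\rho\rho''=\kappa\eta'\rho^2$.
The last bracket in \eqref{eq:square} is negligible by \eqref{id:parts}.
By \eqref{on:m}, $s^2+s'$ equals $W''(H)$ for $s=m$ and $P$ for $s=-m$.
\end{proof}

\subsection{First key estimate}
Repulsivity controls $f$, and from $f$ we recover $p$, $g$ and $z$ in turn.

\begin{proposition}\label{pr:1}
We have
\[
\iint\big[\rho^4(z^2+p^2+g^2)+k_z^2+k_f^2\big]\lesssim\cR.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:repulsive} and $\rho\leq1$, the bracket in \eqref{vir:f} is at most $-\kappa\eta'$. Hence
\begin{equation}\label{eq:kf}
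\iint\big(k_f^2+\eta'f^2\big)\lesssim\cR.
\end{equation}
By \eqref{def:k}, the second identity in \eqref{id:parts} with $w=\eta\rho^4$ can be written
\[
(\eta'+2\kappa\eta^2)\rho^4f^2\cong2\eta'\rho^4f^2+2\eta\rho^3fk_f.
\]
Using \eqref{on:rho}, \eqref{eq:kf} and Young's inequality, we deduce that $\iint\rho^4f^2\lesssim\cR$.
Since $\rho|p|\lesssim|k_f|+\rho|f|$, we also have $\iint\rho^4p^2\lesssim\cR$.
Next, \eqref{id:equi} and \eqref{id:exchange} give
\[
\rho^4g^2\cong\rho^4p^2-(\rho^4)'fp,
\]
so $\iint\rho^4g^2\lesssim\cR$.
By Lemma~\ref{le:inverse}(2) with $\lambda=\rho^2$, \eqref{eq:equiv} and \eqref{eq:ortho2}, at each time
\[
\|\rho^2z\|\lesssim\|\rho^2(g-cp)\|+|\ip fY|\lesssim\|\rho^2g\|+\|\rho^2p\|+\|\rho^2f\|.
\]
Therefore $\cA\lesssim\cR$.
Last, the bracket in \eqref{vir:z} is $O(\rho^4)$, so $\iint k_z^2\lesssim\cA+\cR\lesssim\cR$.
\end{proof}

\subsection{Second key estimate}
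The cubic terms carry the weight $\rho^2$, which is larger than $\rho^4$. They are controlled through $k_z$ and $k_f$.

\begin{proposition}\label{pr:2}
We have $\cB\lesssim\delta^{1/2}\cR$.
\end{proposition}

\begin{proof}
Let $(a,b,s)$ be as in \eqref{def:abs}, and let $e=Da-(b+sa)$. Thus $e=\cO$ if $a=z$, and $e=cn$ if $a=f$.
By \eqref{def:k} and \eqref{eq:Tw},
\[
D\big(\eta\rho^2|a|^3\big)=(\eta'+\kappa\eta^2)\rho^2|a|^3+3\eta\rho\,|a|a\,k_a+3\eta\rho^2|a|a\,e+O\big(\mu|a|^3\big).
\]
The left side and the last two terms are of the types (i)--(iii), with an extra factor $|a|\lesssim\delta$. Their integrals are therefore $O(\delta\cR)$.
By \eqref{on:rho}, the Cauchy--Schwarz inequality and Proposition~\ref{pr:1},
\[
\iint\rho^2|a|^3\lesssim\Big(\iint\rho^2a^4\Big)^{1/2}\Big(\iint k_a^2\Big)^{1/2}+\delta\cR
\lesssim(\delta\cB)^{1/2}\cR^{1/2}+\delta\cR.
\]
Since $\cB\leq\cR$, the result follows by adding the two cases.
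\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:2}}\label{s:end}
Propositions~\ref{pr:1} and~\ref{pr:2} give
\[
\cR=\delta^2+\varepsilon\cA+\cB\leq\delta^2+C\big(\varepsilon+\delta^{1/2}\big)\cR.
\]
Choose $\delta_0$ so small that, for $\delta\leq2\delta_0$, all the preceding arguments apply and $C(\varepsilon+\delta^{1/2})\leq\frac12$.
Then $\cR\leq2\delta^2$ for every $t_1$. Define the local energy
\[
\cL(t)=\int\rho^4\big(z^2+p^2+g^2-2cpg\big)\ud\xi\asymp\int\rho^4\big(z^2+p^2+g^2\big)\ud\xi.
\]
We claim that
\begin{equation}\label{eq:L}
\int_\R\cL\ud t\lesssim\delta^2,\qquad|\cL(t)-\cL(t')|\lesssim|t-t'|.
\end{equation}
The first bound follows from Proposition~\ref{pr:1} by letting $t_1\to\infty$.
For the second, \eqref{eq:system} gives
\[
T\big(\rho^4(z^2+p^2+g^2)\big)-D\big(2\rho^4pg\big)=2\rho^4p(z+N)-2(\rho^4)'pg
\]
up to a term whose $L^1$ norm is $O(\mu)$.
Integrating in $x$ and using \eqref{eq:div}, \eqref{eq:small} and $\mu\lesssim\delta^2$, we find $|\dot\cL|\lesssim1$.

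Now let $\pp^{in}\in\EE$ be arbitrary with $\delta\leq\delta_0$, and approximate it by the data of regular solutions.
By \S\ref{s:cauchy} and Lemma~\ref{le:mod}, $\cL(t)$ depends continuously on the data for each $t$.
Hence \eqref{eq:L} holds for $\pp$, the first bound by Fatou's lemma.

An integrable Lipschitz function tends to zero at infinity, so $\cL(t)\to0$ as $t\to\pm\infty$.
By \eqref{eq:mu} and \eqref{eq:equiv},
\[
|\dot c|+|\dot y-c|+\|\pp(t,\cdot+y(t))-\HH_{c(t)}\|^2_{(H^1\times L^2)(|x|<R)}\leq C_R\,\cL(t).
\]
This proves \eqref{eq:integrated}.
In particular $\dot c$ is integrable, so $c$ has limits $c_\pm$ at $\pm\infty$. They lie in $(-1,1)$ because $|c-c_0|\lesssim\delta$.
The same inequality shows that $\dot y\to c_\pm$ and, since $\HH_{c(t)}-\HH_{c_\pm}\to0$ in $H^1\times L^2$, that \eqref{eq:conv} holds.\qed

\end{document}
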